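# Ranks of character sheaves on conjugacy classes, and a reciprocity law

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ whose characteristic $p$ is zero or good. No assumption is made on the centre. Identify $\bar{\mathbb Q}_l$ with $\mathbb C$. Write $\Pi(g)=Z(g)/Z(g)^\circ$ for the component group of the centralizer of $g$, and $\mathcal B_u$ for the Springer fibre of a unipotent element $u$. The Springer action is normalized to be trivial on $H^0(\mathcal B_u)$.

Fix a maximal torus and Borel subgroup $T\subset B=TU$, with Weyl group $W$. Fix a Kummer local system $\mathcal L$ on $T$, with full stabilizer $W_{\mathcal L}\subset W$. For $w\in W_{\mathcal L}$, let $\mathcal L_w$ be the pullback of $\mathcal L$ to $BwB$ under $ut\dot wu'\mapsto t$. Lusztig's complex $K_w$ has stalks
$$(K_w)_g=R\Gamma_c(X_w(g),\mathcal L_w),\qquad X_w(g)=\{xB: x^{-1}gx\in BwB\}.$$
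The perverse constituents of the $K_w$ form a finite set $\hat G_{\mathcal L}$. Every character sheaf lies in such a set.

Let $V$ be the Hermitian space with orthonormal basis $\hat G_{\mathcal L}$. We also write $K_w\in V$ for the Grothendieck class. Put $\varepsilon_A=(-1)^{\operatorname{codim}\operatorname{supp}A}$ and
$$(A:R_E)=\frac{(-1)^{\dim G}}{|W_{\mathcal L}|}\sum_w \operatorname{tr}(w^{-1},E)\langle K_w,A\rangle\qquad(E\in\operatorname{Irr}W_{\mathcal L}).$$
Each family in $\hat G_{\mathcal L}$ is labelled by the conjugacy classes of pairs $(x,\sigma)$, where $x$ lies in a finite group $\Gamma$ and $\sigma\in\operatorname{Irr}Z_\Gamma(x)$. The numbers $\varepsilon_A(A:R_E)$ are explicit entries of Lusztig's Fourier matrix [CS, 23.1].

### Previous results

Each family has a unipotent support $C$ [L92, 10.7], [Ta]. Its members vanish at $g$ whenever the class of $g_u$ has dimension greater than $\dim C$. Moreover, *some* member is nonzero on *some* class $D$ with $D_u=C$.

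Lusztig's main theorem in [L, 0.2] says that if $A$ is in the family and $D_u=C$, then
$$A|_D=\mathcal M_{A,D}[\dim D+c],$$
where $\mathcal M_{A,D}$ is a local system and $c$ depends only on $A$. It does not give the rank, and it allows $\mathcal M_{A,D}=0$ for all such $D$. The further results I know are these.

- Geck and Hézard [GH] study the restriction to $C$ itself for suitably chosen families.
- Roth [Ro] gives a formula for principal series sheaves on mixed classes.
- For unipotent character sheaves, [L, 2.4] states a description of $\mathcal M_{A,D}$, referring to a sketch in [L14, §4]. It is used in [BDT]. As printed in the arXiv version it needs a correction, given below.
- Kim [Ki] computes the Euler characteristic of $X_w(g)$ for $GL_n$.

### New results

Put $d_A(g)=\sum_i\dim\mathcal H^i(A)_g$. If $g\in D$ and $D_u=C$, this is the rank of $\mathcal M_{A,D}$.

**Theorem A.** *Let $A\in\hat G_{\mathcal L}$, and let $u$ be any unipotent element.*

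(a) *For semisimple $s\in Z(u)$, the number $d_A(su)$ depends only on $u$ and the image $a$ of $s$ in $\Pi(u)$. Denote it by $d_A(u,a)$.*

(b) *If $\varphi\in\operatorname{Irr}\Pi(u)$ occurs in $H^*(\mathcal B_u)$, then*
$$\langle d_A(u,\cdot),\varphi\rangle=\sum_{E\in\operatorname{Irr}W_{\mathcal L}}\varepsilon_A(A:R_E)\,\dim\operatorname{Hom}_{W_{\mathcal L}\times\Pi(u)}\big(E\otimes\varphi,H^*(\mathcal B_u)\big).$$

(c) *If $A$ has label $(x,\sigma)$ and $u$ lies in its unipotent support $C$, then*
$$\frac1{|\Pi(u)|}\sum_{a\in\Pi(u)}d_A(u,a)=\frac{\sigma(1)}{|Z_\Gamma(x)|}.$$
*In particular, **every** character sheaf is nonzero on some class $D$ with $D_u=C$.*

This follows from a reciprocity law. For commuting $g,t\in G$, let $t^*$ be the inverse of the natural action of $t$ on a stalk at $g$. Put $\tau_A(g,t)=\operatorname{tr}(t^*,A_g)$, and extend linearly to $\tau_v$ for $v\in V$. Traces on graded spaces are always alternating sums.

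The group $W_{\mathcal L}$ acts on $K_1$, by the Springer action over unipotent elements. We have $K_1[\dim G]=\bigoplus_E E\otimes A_E$, with distinct $A_E\in\hat G_{\mathcal L}$ of support $G$. Put
$$I_w=(-1)^{\dim G}\sum_E\operatorname{tr}(w^{-1},E)A_E\in V.$$

**Theorem B.** *There is a unitary operator $S$ on $V$ such that $SI_w=K_w$ for all $w\in W_{\mathcal L}$, and*
$$\tau_{Sv}(su,t)=\tau_v(t^{-1}u,s)$$
*for all $v\in V$ and all pairwise commuting $s,t,u$ with $s,t$ semisimple and $u$ unipotent. In particular,*
$$\chi_c(X_w(su),\mathcal L_w)=\operatorname{tr}(sw,H^*(\mathcal B_u)).$$

The last formula extends Kim's theorem to all reductive groups.

For unipotent sheaves ($\mathcal L$ trivial) we determine the local systems themselves, up to a sign character. Here $\Gamma$ is Lusztig's canonical quotient of $\Pi(u)$ for $u\in C$ [L14, 0.4]. Write $t\mapsto\bar t$ for the map $Z(u)\to\Gamma$. The *exceptional* families are the three containing representations of $W$ of degree $512$ in $E_7$ or $4096$ in $E_8$.

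**Theorem C.** *Suppose the adjoint group of $G$ is simple. Let $A_{(x,\sigma)}$ lie in a non-exceptional unipotent family with support $C$. Let $u\in C$, and let $s\in Z(u)$ be semisimple.*

(a) *If $\bar s$ is not conjugate to $x$, the stalk of $A_{(x,\sigma)}$ at $su$ is zero.*

(b) *If $\bar s=x$, then $Z(su)$ acts on this stalk with character $t\mapsto\epsilon(t)\sigma(\bar t)$. Here $\epsilon:\Pi(su)\to\{\pm1\}$ is a homomorphism independent of $\sigma$.*

The statement in [L, 2.4] has $\epsilon=1$ and excludes no family. Both changes are necessary, though I claim no priority for the following examples.

- Take $PGL_2$, $p\ne2$, and $s$ of order two. The nonidentity component of $Z(s)$ interchanges the two Borel subgroups containing $s$. It therefore acts by $-1$ on $(A_{\rm sgn})_s$, although $\Gamma=1$.
- For the cuspidal unipotent sheaves of $E_7$, an element acts on its own stalk by $\pm\sqrt{-1}$ [L, 3.7], although $|\Gamma|=2$.

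### Sources of ideas

Lusztig suggests in [L, 3.11] that character sheaves are limits of representations of $G(\mathbb F_{q^m})$ as $m\to0$. We take this limit $r$-adically for every prime $r\neq p$, and combine the Shintani trace identity of Asai and Digne–Michel with Gauss congruences.

Arithmetic specialization of Green functions appears in [L04]. Congruences for character sheaves appear, for a different purpose, in [Ge26]. The use of generalized Gelfand–Graev characters to bound denominators follows Geck [Ge03]. Lemma 3 adapts [L78, 3.8–3.9]. Interchanging commuting elements is the familiar description of Lusztig's Fourier transform for a finite group.

## 2. Setup and quoted results

Until the end of §5, assume $k=\bar{\mathbb F}_p$. Let $F$ be a split Frobenius over $\mathbb F_q$, with $q$ a sufficiently large square, preserving $T$ and $B$ and fixing the $\dot w$. Assume that the order $n$ of $\mathcal L$ divides $q-1$, and give $\mathcal L$ the Weil structure that is trivial at $1$.

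**(Q1) Induction** ([L84b, 3.4, 4.5], [CS, §10, 23.1], [L90, 1.14, 9.2]). Each $A\in\hat G_{\mathcal L}$ is a summand of a perverse sheaf $J$ induced from a clean irreducible cuspidal pair $(\Sigma,\mathcal E)$ on a Levi subgroup $M$. The algebra $\operatorname{End}J$ is a twisted group algebra. Rescale its standard basis so that it generates a finite group $\widetilde W$.

Enlarge $q$ so that all these data are defined over $\mathbb F_q$, with $\mathcal E$ of finite arithmetic monodromy. For $y\in\widetilde W$, the trace function of $y(F^m)^*$ on $J$ is $\pm R_M^G(f_y)$. Here $R_M^G$ is Lusztig induction from the rational form of $M$ twisted by $y$. The function $f_y$ is the corresponding trace function of $\mathcal E$, extended by zero. Its values are sums of roots of unity of order bounded independently of $m$.

Give $A$ the Weil structure coming from $J$, multiplied by $q^{\delta/2}$, where $\delta=\dim M-\dim\Sigma$. For $A_E$ we use the datum $(T,T,\mathcal L)$.

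**(Q2) Orthogonality** [CS, §25]. With this normalization, the trace functions of all $F^m$-stable character sheaves form an orthonormal basis of the class functions on $G^{F^m}$.

**(Q3) Cuspidal functions** ([L92, 7.5(b)], [DLM, §6]; for small $p$, [Ta]). Let $H$ be semisimple over a large field $\mathbb F_Q$ of very good characteristic. Let $Y$ be the trace function of an irreducible cuspidal local system, with finite arithmetic monodromy, on the class $\mathcal O$ of a unipotent element $v$. Then
$$|Z_H(v)/Z_H(v)^\circ|\;Q^{(\dim H-\dim\mathcal O)/2}\,Y$$
is a combination of generalized Gelfand–Graev characters with algebraic integer coefficients. This is the cuspidal case of the cited formula.

**(Q4) Good characteristic.** The group $\Pi(g)$ has order prime to $p$ [SS]. Hence $g_u\in Z(g)^\circ$, and every element of $\Pi(g)$ has a semisimple representative. If $p$ is odd and the field of definition has square order, a rational unipotent element is rationally conjugate to its powers of exponent prime to $p$ [TZ].

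### Twisted traces

Work in the group $G\rtimes\langle F\rangle$. A $G$-equivariant Weil complex on the coset $GF^m$ has, on its stalk at $\alpha$, a pullback operator $\beta^*$ for every $\beta$ commuting with $\alpha$. These operators are compatible with conjugation, and $F^*$ is the geometric Frobenius.

For $m\geq1$, $\alpha\in GF^m$ and $g\in G^\alpha$, put $\chi_A(g;\alpha)=\operatorname{tr}(\alpha^*,A_g)$, and extend linearly to $\chi_v$. By Lang's theorem $\alpha$ is conjugate to $F^m$. This identifies class functions on $G^\alpha$ with class functions on $G^{F^m}$.

For $\alpha=gF^m$ with $m\ge0$, put
$$X_w(\alpha)=\{xB:x^{-1}gF^m(x)\in BwB\},\qquad H_w(\alpha)=H_c^*(X_w(\alpha),\mathcal L_w).$$
These are the stalks of a $G$-equivariant Weil complex on $GF^m$. For $m\ge1$, the virtual character of $G^\alpha$ on $H_w(\alpha)$ is the Deligne–Lusztig character $R_w$ attached to $(w,\mathcal L)$. By (Q1) for $M=T$, it equals $\chi_{I_w}(\cdot\,;\alpha)$.

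Suppose $\beta\in GF^j$, $j\ge1$, commutes with $\alpha$. Conjugating $\beta$ to $F^j$ and applying Grothendieck's trace formula gives
$$\operatorname{tr}(\beta^*,H_w(\alpha))\in\mathbb Z[\mu_n].\tag{1}$$
If $\alpha=g\beta$ with $g\in G$, then $X_w(\alpha)$ and $X_w(g)$ have the same $\beta$-fixed points, with the same local traces. Therefore
$$\operatorname{tr}\big((g^{-1}\alpha)^*,H_w(\alpha)\big)=\operatorname{tr}\big((g^{-1}\alpha)^*,(K_w)_g\big)\qquad(g\in G^\alpha).\tag{2}$$

### Limits

Call an algebraic number a *$q$-unit* if it is a unit at every finite place not above $p$. Frobenius eigenvalues on compactly supported cohomology with finite-monodromy coefficients are algebraic integers and $q$-units (Deligne, SGA 7, XXI). This applies to $H_w(\alpha)$ and, by cleanness, to the stalks of $J$ and $A$.

From now on $m$ tends to infinity through factorials. Limits are taken with respect to an arbitrary embedding $\bar{\mathbb Q}\to\bar{\mathbb Q}_r$, for an arbitrary prime $r\ne p$. Since $\xi^m\to1$ for every $q$-unit $\xi$, we have
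$$\chi_A(g;tF^m)\longrightarrow\tau_A(g,t)\tag{3}$$
for fixed commuting $g,t\in G$. "Bounded" will mean bounded independently of $m$.

## 3. A constant basis of irreducible characters

Let $V_m$ be the span of the functions $\chi_A(\cdot\,;F^m)$, $A\in\hat G_{\mathcal L}$.

**Lemma 1.** *The space $V_m$ is spanned by irreducible characters. Each of them occurs in some $R_w$ with $w\in W_{\mathcal L}$.*

*Proof.* Let $\mathcal L'$ not be $W$-conjugate to $\mathcal L$. The stalk at $g$ of the convolution $K_w^{\mathcal L}*K_{w'}^{\mathcal L'}$ is the compactly supported cohomology of a rank one local system on
$$\{(h,xB,x'B):xB\in X_w(h),\ x'B\in X_{w'}(h^{-1}g)\}.$$
Fix $xB$ and $x'B$. A maximal torus stabilizing both acts freely on the fibre by right translation of $h$. Along its orbits the local system is a nontrivial Kummer system. Hence the convolution vanishes.

Character sheaves are summands of complexes in the triangulated category generated by the corresponding $K_w$ [CS, §2]. So $A*A'=0$ for $A\in\hat G_{\mathcal L}$ and $A'\in\hat G_{\mathcal L'}$.

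By (Q2), the centre of the group algebra is $V_m\oplus V'_m$, where $V'_m$ is spanned by the other character sheaves. We have shown $V_m*V'_m=0$. Hence both summands are spanned by primitive central idempotents.

By (Q1), each Deligne–Lusztig character either is one of the $R_w$ or lies in $V'_m$. Every irreducible character occurs in a Deligne–Lusztig character, which proves the last assertion. ∎

**Lemma 2.** *As $m$, $A\in\hat G_{\mathcal L}$ and the irreducible character $\rho\in V_m$ vary, the numbers $\langle\chi_A,\rho\rangle$ lie in a finite set.*

*Proof.* By (Q1), $\chi_A$ is a fixed cyclotomic linear combination of the functions $R_M^G(f)$, where $f=q^{m\delta/2}f_y$. Its values therefore lie in a fixed cyclotomic field $\mathbb K$.

The absolute Galois group of $\mathbb K$ permutes the $\dim V$ irreducible characters in $V_m$. Thus $\langle\chi_A,\rho\rangle$ is a cyclotomic number of bounded degree. All its conjugates have absolute value at most $1$, because the equation $\sum_\rho|\langle\chi_A,\rho\rangle|^2=1$ is Galois invariant. It remains to bound the denominators.

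By adjunction, it suffices to bound the denominator of $\langle f,\eta\rangle_{M^\alpha}$. Here $\alpha$ is the twisted Frobenius of $M$ and $\eta\in\operatorname{Irr}M^\alpha$.

Let $Z$ be the connected centre of $M$. Both $f$ and $\eta$ transform under $Z^\alpha$ by characters. If these differ, the inner product is zero, so assume they agree.

Group the terms of the inner product by the $M^\alpha$-class of the semisimple part $s$. Then group these classes into orbits under translation by $Z^\alpha$. The stabilizers lie in the finite group $Z\cap M_{\rm der}$. Each relevant $s$ is isolated in $M$, so with $H=(Z_M(s)^\circ)_{\rm der}$ we have
$$|(Z_M(s)^\circ)^\alpha|=|Z^\alpha|\,|H^\alpha|.$$
It follows that $\langle f,\eta\rangle$ is a sum of terms
$$\frac1{b_s}\cdot\frac1{|H^\alpha|}\sum_{v\in H^\alpha\text{ unipotent}}f(sv)\overline{\eta(sv)},$$
where the $b_s$ are bounded positive integers.

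The function $v\mapsto\eta(sv)$ is a combination of characters of $H^\alpha$ with algebraic integer coefficients. By [CS, 7.11], the function $v\mapsto f(sv)$ is such a combination of the cuspidal functions $q^{m\delta/2}Y$ of (Q3), and $\delta=\dim H-\dim\mathcal O$.

The prime $p$ is good for $H$. It is very good, since a factor of type $A_{d-1}$ has a cuspidal unipotent pair only if $p\nmid d$ [L84b, §10]. Now (Q3) bounds the denominator of each term. ∎

Pass to a subsequence of the $m$ along which the matrix $(\langle\chi_A,\rho\rangle)$ is constant, after numbering the irreducible characters. We obtain a **fixed orthonormal basis $\{\rho\}$ of $V$**, with algebraic coordinates, such that the $\chi_\rho(\cdot\,;F^m)$ are the irreducible characters in $V_m$.

The multiplicity of $\chi_\rho$ in $R_w$ is the constant integer $\langle I_w,\rho\rangle$. Enlarge $\mathbb K$ to contain $\mu_n$ and the values of all the $\chi_\rho$.

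## 4. Frobenius eigenvalues

Let $N_{w,\rho}$ be the graded multiplicity space of $\chi_\rho$ in $H_w(\alpha)$, for $\alpha\in GF^m$. The operator $\alpha^*$ acts on it. Up to isomorphism, this action depends on $\alpha$ only through $m$.

**Lemma 3.** *The total dimension of $N_{w,\rho}$ is bounded. There is a finitely generated group $\Xi$ of $q$-units, independent of $m$, such that the ratio of any two eigenvalues of $\alpha^*$ on $\bigoplus_wN_{w,\rho}$ has the form $\xi^m$ with $\xi\in\Xi$.*

*Proof.* Choose $w'$ with $\langle I_{w'},\rho\rangle\ne0$. Then the dual of $\chi_\rho$ occurs in $H'=H_c^*(X_{w'}(F^m),\mathcal L_{w'}^{-1})$.

By Lang's theorem, $(H_w(F^m)\otimes H')^{G^{F^m}}$ is the compactly supported cohomology of $\mathcal L_w\boxtimes\mathcal L_{w'}^{-1}$ on the stack
$$\big[\{(\alpha,b,b'):\alpha\in GF^m,\ b\in X_w(\alpha),\ b'\in X_{w'}(\alpha)\}/G\big].$$
Stratify it by the relative position $y\in W$ of $b$ and $b'$. The stratum is $[P_y/B_y]$, where
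$$P_y=BwB\cap\dot yBw'B\dot y^{-1},\qquad B_y=B\cap\dot yB\dot y^{-1},$$
and $B_y$ acts by $F^m$-twisted conjugation.

The variety $P_y$ and its local system are defined over $\mathbb F_q$ and **do not depend on $m$**. Only the action does. Since $B_y$ is connected, the Leray spectral sequence for $[P_y/B_y]\to[\mathrm{pt}/B_y]$ has
$$E_2^{ab}=H_c^a([\mathrm{pt}/B_y])\otimes H_c^b(P_y,\mathcal L_w\otimes\mathcal L_{w'}^{-1}).$$
The first factor is finite dimensional in each degree, and its Frobenius eigenvalues are integral powers of $q$. Only a bounded range of total degrees is relevant.

Thus $(H_w(F^m)\otimes H')^{G^{F^m}}$ has bounded dimension, and its $F^m$-eigenvalues are $m$-th powers of elements of a fixed group $\Xi$. It contains the tensor product of $N_{w,\rho}$ with a nonzero multiplicity space of $H'$ that is independent of $w$. Both assertions follow. ∎

As in [L, 3.6], each $g$ acts on $A_g$ by a root of unity $\lambda_A$ independent of $g$. Indeed, these actions form an automorphism of the simple perverse sheaf $A$. Define a unitary operator on $V$ by $\Theta A=\lambda_AA$.

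A regular semisimple element lies in its connected centralizer, so $\lambda_{A_E}=1$. Hence $\Theta I_w=I_w$.

**Proposition 4.** *There are nonzero algebraic numbers $\lambda_\rho$, independent of $r$, such that all eigenvalues of $\alpha^*$ on the $N_{w,\rho}$ tend to $\lambda_\rho$. The operator defined by $\Lambda\rho=\lambda_\rho\rho$ satisfies*
$$\Lambda I_w=\Theta K_w.\tag{4}$$

*Proof.* In the Grothendieck group of Weil complexes, $K_w$ is an integral combination of twists of the $A$ by constants. These constants are $q$-units, since the Frobenius eigenvalues on the stalks of $K_w$ and of the $A$ are. So the trace function of $K_w$ over $\mathbb F_{q^m}$ is $\sum_A\kappa_{w,A}(m)\chi_A$, where $\kappa_{w,A}(m)\to\langle K_w,A\rangle$.

Equation (2) now reads
$$\sum_\rho\operatorname{tr}(\alpha^*,N_{w,\rho})\,\chi_\rho=\sum_A\kappa_{w,A}(m)\lambda_A\chi_A.$$
Therefore $\operatorname{tr}(\alpha^*,N_{w,\rho})\to\langle\Theta K_w,\rho\rangle$.

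Choose an eigenvalue $\mu_m$ on $\bigoplus_wN_{w,\rho}$. It is an $r$-adic unit. We have $\xi^m\to1$ uniformly on $\Xi$, so Lemma 3 gives
$$\operatorname{tr}(\alpha^*,N_{w,\rho})=\mu_m\big(\langle I_w,\rho\rangle+o(1)\big).$$
Taking $w$ with $\langle I_w,\rho\rangle\neq0$ shows that $\mu_m$ tends to
$$\lambda_\rho:=\langle\Theta K_w,\rho\rangle/\langle I_w,\rho\rangle.$$
This number is independent of $r$, and is nonzero as a limit of units. Taking arbitrary $w$ gives (4). ∎

## 5. Proof of Theorem B

**Lemma 5 (Gauss congruence).** *Let $\mathfrak o$ be the ring of integers of a finite extension of $\mathbb Q_r$, with residue field of order $Q$. There is a constant $C_{\mathfrak o}$ such that*
$$|\operatorname{tr}X^{dj}-\operatorname{tr}X^d|_r\le C_{\mathfrak o}|d|_r$$
*for every square matrix $X$ over $\mathfrak o$ of any size, every $d\ge1$, and every power $j$ of $Q$.*

*Proof.* Replacing $X$ by a power, assume $d=r^a$. Expand the trace as a sum over closed walks, and group the walks by rotation:
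$$\operatorname{tr}X^{r^a}=\sum_{b\le a}r^b\sum_{\gamma}x_\gamma^{\,r^{a-b}}.$$
Here $\gamma$ runs over rotation classes of primitive closed walks of length $r^b$, and $x_\gamma\in\mathfrak o$ is the product of the entries along $\gamma$.

For $x,y\in\mathfrak o$, the valuation with $v(r)=1$ satisfies
$$v(x^r-y^r)\ge\min\big(v(x-y)+1,\ r\,v(x-y)\big).$$
Since $x^j\equiv x$ modulo the maximal ideal, iteration gives $|x^{jr^i}-x^{r^i}|_r\le C_{\mathfrak o}r^{-i}$ for some $C_{\mathfrak o}\geq1$. This bounds the differences of the terms with $b\le a$. The additional terms of $\operatorname{tr}X^{dj}$ are divisible by $r^a$. ∎

**Lemma 6.** *For each $\rho$ there are a unipotent $u$ and a semisimple $s\in Z(u)$ with $\tau_\rho(u,s)\ne0$.*

*Proof.* By Lang's theorem and (Q4), the unipotent classes of $G^{F^m}$ correspond to pairs $(u,sF^m)$, with $(u,s)$ in a fixed finite set. If the lemma fails, (3) shows that all values of $\chi_\rho$ on unipotent elements tend to zero.

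For a rational maximal torus $T'$, put $\Psi=\sum_\theta R_{T'}^G(\theta)$. These virtual characters are supported on unipotent elements, and the regular character lies in their span [DL]. So for each $m$ some $\langle\Psi,\chi_\rho\rangle$ is a nonzero integer. By disjointness and orthogonality of Deligne–Lusztig characters, its ordinary absolute value is at most $|W|^{3/2}$.

Let $v$ be unipotent, and let $P$ be a Sylow $r$-subgroup of its centralizer in $G^{F^m}$. The function $x\mapsto\Psi(vx)$ on $P$ is a combination of characters with algebraic integer coefficients. It vanishes for $x\neq1$. Hence $\Psi(v)/|P|$ is an algebraic integer.

It follows that $\langle\Psi,\chi_\rho\rangle$ is an $r$-integral combination of values of $\chi_\rho$ on unipotent elements. It therefore tends to zero $r$-adically. This is impossible for bounded nonzero integers. ∎

Let $e_\rho$ denote the central idempotent of $G^\alpha$ belonging to $\chi_\rho$.

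**Proposition 7.** *Each $\lambda_\rho$ is a root of unity. If $\lambda'_\rho$ is its prime-to-$p$ part, then*
$$\tau_\rho(hs^{-1},s)=\lambda'_\rho\,\tau_\rho(h,s)$$
*for all semisimple $s$ and all $h\in Z(s)$.*

*Proof.* Fix a semisimple $s$, an element $g\in Z(s)$, a prime $r\ne p$, and $w$ with $\langle I_w,\rho\rangle\ne0$. Let $F_0=F^{m_0}$ fix $s$ and $g$, and put $\alpha=sF^m$.

Then $F_0$ commutes with $\alpha$ and $g$. It preserves $\chi_\rho(\cdot\,;\alpha)$, because the sheaves $A$ are defined over $\mathbb F_q$. Put
$$a_m(d)=\operatorname{tr}\big((g^{-1}F_0^d)^*,\,e_\rho H_w(\alpha)\big)\qquad(d\ge1).$$

Decompose $e_\rho H_w(\alpha)$ into eigenspaces for $g$. By (1), the trace of $(F_0^d)^*$ on each eigenspace lies in the fixed field $\mathbb K'=\mathbb K(\mu_{\operatorname{ord}g})$, for every $d\geq1$. The virtual multiset of eigenvalues of $F_0^*$ on that eigenspace is therefore Galois stable over $\mathbb K'$.

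These eigenvalues are algebraic integers. So the traces have the form $\operatorname{tr}X^d-\operatorname{tr}X'^d$, for companion matrices $X,X'$ over the integers of $\mathbb K'$. Lemma 5 gives
$$a_m(jm/m_0)-a_m(m/m_0)\longrightarrow0$$
for every fixed power $j$ of the order $Q$ of the residue field of $\mathbb K'$ at the chosen place.

Since $F^{mj}=s^{-j}\alpha^j$, we have
$$a_m(jm/m_0)=\chi_\rho(gs^j;sF^m)\,\operatorname{tr}\big((\alpha^*)^j,N_{w,\rho}\big).$$
Take limits using (3) and Proposition 4, and cancel $\langle I_w,\rho\rangle$. We get the exact identity
$$\lambda_\rho^{\,j}\,\tau_\rho(gs^j,s)=\lambda_\rho\,\tau_\rho(gs,s)\qquad(j=1,Q,Q^2,\dots).\tag{5}$$

By Lemma 6, the right side is nonzero for some $g,s$. Since $s$ has finite order, two distinct values of $j$ give the same $s^j$. Hence $\lambda_\rho$ is a root of unity.

Now let $g,s$ be arbitrary. Choose $j$ so that raising to the $j$-th power kills the $r$-parts $s_r$ and $(\lambda_\rho)_r$ and fixes the prime-to-$r$ parts. With $h=gs$, equation (5) becomes
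$$\tau_\rho(hs_r^{-1},s)=(\lambda_\rho)_r\,\tau_\rho(h,s).$$
Apply this successively for all $r\ne p$. The order of $s$ is prime to $p$, so the result follows. ∎

**Lemma 8.** *The order of $\lambda_\rho$ is prime to $p$.*

*Proof.* Fix $w$ with $\langle I_w,\rho\rangle\ne0$.

*Suppose $p$ is odd.* Apply (Q4) in the connected centralizers of semisimple elements. It gives $\chi_\rho(su^j;F^m)=\chi_\rho(su;F^m)$ for every Jordan decomposition $su$ in $G^{F^m}$ and every $j$ prime to $p$.

So the values of $\chi_\rho$, which lie in $\mathbb K$, lie in a fixed field $\mathbb Q(\mu_e)$ with $p\nmid e$ and $n\mid e$. By (1), so does $\operatorname{tr}(\alpha^*,N_{w,\rho})$.

Choose an odd prime $r$ with $r\equiv1\pmod e$ and $r\equiv-1\pmod p$. Then these traces lie in $\mathbb Q_r$, and hence $\lambda_\rho\in\mathbb Q_r$. Its order divides $r-1$, which is prime to $p$.

*Suppose $p=2$.* All simple factors of $G$ are of type $A$. Every irreducible character of a finite general linear group contains some linear character of the unitriangular group with multiplicity one [Ze, §12].

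The pullback of $\chi_\rho$ to the simply connected cover of $G_{\rm der}$ is a sum of boundedly many irreducible characters, conjugate under diagonal automorphisms. It follows that some character
$$\psi(v)=(-1)^{\operatorname{Tr}\sum_{i\in I}a_ix_i(v)},\qquad a_i\in\mathbb F_{q^m}^\times,$$
of $U^{F^m}$ has nonzero bounded multiplicity in $\chi_\rho$. Here $I$ is a set of simple roots, the $x_i$ are root coordinates, and $\operatorname{Tr}$ is the trace to $\mathbb F_2$.

Conjugate by an element of $T$ to make all $a_i=1$. This replaces $F^m$ by $\alpha=zF^m$, where $z\in T$ is killed by the roots in $I$. By Lang's theorem we may take $z$ in a fixed finite set of representatives for the components of that kernel. Choose $F_0=F^{m_0}$ fixing all such $z$, and an odd $e$ with $z^e=1$ for all of them.

Now $F_0$ preserves $\psi$, so it acts on the $\psi$-eigenspace of $e_\rho H_w(\alpha)$. This space has nonzero Euler characteristic, and bounded dimension by Lemma 3. By (1), the traces of all $(F_0^d)^*$ on it lie in $\mathbb K$.

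Hence $F_0^*$ has an eigenvalue $\nu_m$ of bounded degree on this space. The $\nu_m$ are units in a fixed finite extension of $\mathbb Q_r$, so $\nu_m^{em/m_0}\to1$. But $F^{me}=\alpha^e$, so Proposition 4 shows that the same sequence tends to $\lambda_\rho^e$. Thus $\lambda_\rho^e=1$. ∎

**Proof of Theorem B.** Fix $u$, and abbreviate $\tau_v(su,t)$ to $v(s,t)$. By (Q4), Proposition 7 and Lemma 8,
$$(\Theta^{-1}v)(s,t)=v(s,st),\qquad(\Lambda v)(s,t)=v(st^{-1},t).$$
Both operators are unitary. Put $S=\Theta^{-1}\Lambda\Theta^{-1}$. Then
$$(Sv)(s,t)=(\Lambda\Theta^{-1}v)(s,st)=(\Theta^{-1}v)(t^{-1},st)=v(t^{-1},s).$$
By (4) and $\Theta I_w=I_w$, we also have $SI_w=K_w$.

The Euler characteristic formula is the case $v=I_w$, $t=1$. The inverses may be dropped there, since $\Pi(u)$ acts on $H^*(\mathcal B_u)$ through a product of symmetric groups and the characters of $W$ are real. This proves the theorem over $\bar{\mathbb F}_p$.

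Now let $k$ be arbitrary. Each triple $(s,t,u)$ gives a pair of linear forms
$$\big(\tau_\bullet(su,t),\ \tau_\bullet(t^{-1}u,s)\big)\in V^*\oplus V^*.$$
Finitely many of these pairs span all of them. It suffices to find $S$ for the corresponding finite set of triples.

Spread out these triples, $G$, the $K_w$, their perverse constituents, and the action on $K_1$ over a finitely generated subring of $k$. Specialize at a general closed point [BBD, §6.1]. The residue characteristic is good. The basis $\hat G_{\mathcal L}$, the vectors $K_w$ and $I_w$, and the finitely many stalk traces are preserved. The operator constructed at that point therefore works over $k$. ∎

## 6. Proof of Theorem A

We use two consequences of [L, 1.4, 1.7] and [CS, 24.8].

1. The stalks of $A$ lie in degrees congruent to $c$ modulo $2$, where $c$ is the dimension of the centre of $M$. Thus $d_A(g)=(-1)^{\dim G}\varepsilon_A\tau_A(g,1)$.
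2. If $A$ is not one of the $A_E$, its restriction to the unipotent variety lies in non-principal blocks of the generalized Springer correspondence. So $A_u$ and $H^*(\mathcal B_u)$ have no irreducible $\Pi(u)$-constituent in common.

**(a)** Theorem B gives
$$\tau_A(su,1)=\tau_{S^{-1}A}(u,s).$$
The right side depends on $s$ only through its image in $\Pi(u)$.

**(b)** By fact 2, the $\varphi$-component of the right side is unchanged if we project $S^{-1}A$ orthogonally onto the span of the $A_E$. By character orthogonality for $W_{\mathcal L}$ and unitarity of $S$, this projection is
$$\frac1{|W_{\mathcal L}|}\sum_w\langle S^{-1}A,I_w\rangle I_w=\frac1{|W_{\mathcal L}|}\sum_w\langle A,K_w\rangle I_w.$$
The numbers $\langle A,K_w\rangle$ are integers. Also $\tau_{I_w}(u,s)=\operatorname{tr}(sw^{-1},H^*(\mathcal B_u))$, and $\mathcal B_u$ has no odd cohomology. Decomposing $H^*(\mathcal B_u)$ under $W_{\mathcal L}\times\Pi(u)$ gives (b).

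**(c)** We recall the classification data ([CS, §17, 23.1], [L92, §10]). Let $W^\circ_{\mathcal L}$ be the Weyl group of the root subsystem attached to $\mathcal L$. The family of $A$ corresponds to the $W_{\mathcal L}$-orbit of a family $\mathcal F_0\subset\operatorname{Irr}W^\circ_{\mathcal L}$, with special member $E_0$. Let $\mathcal F\subset\operatorname{Irr}W_{\mathcal L}$ consist of the representations lying over $\mathcal F_0$. Then:

- $(A':R_E)=0$ unless $A'$ and $E$ belong to corresponding families.
- The Springer representation of $C$ with trivial local system is $E_C=j_{W^\circ_{\mathcal L}}^W(E_0)$.
- A representation lying over $E_0$ has label $(1,\theta)$, with $\theta$ a linear character of $\Gamma$. For such an $E$, the Fourier matrix gives $|(A:R_E)|=\sigma(1)/|Z_\Gamma(x)|$.

Let $E\in\mathcal F$, and let $u'$ be unipotent with class of dimension greater than $\dim C$. Theorem B with $s=t=1$ gives
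$$\dim\operatorname{Hom}_{W_{\mathcal L}}(E,H^*(\mathcal B_{u'}))=(-1)^{\dim G}\sum_{A'}(A':R_E)\,\tau_{A'}(u',1)=0.$$
For $u\in C$, every $W$-constituent of $H^*(\mathcal B_u)$ below the top degree is a Springer representation attached to such a $u'$ (Borho–MacPherson). So (b) with $\varphi=1$ reads
$$\langle d_A(u,\cdot),1\rangle=\sum_{E\in\mathcal F}\varepsilon_A(A:R_E)\dim\operatorname{Hom}_{W_{\mathcal L}}(E,E_C).$$

Let $b(\cdot)$ denote the lowest degree in which a representation occurs in the symmetric algebra of the reflection representation. Every $W^\circ_{\mathcal L}$-constituent $E'$ of $E_C$ has $b(E')\le b(E_C)=b(E_0)$. Every member of $\mathcal F_0$ other than $E_0$ has larger $b$-invariant. Finally, $E_0$ occurs exactly once in $E_C$.

Thus exactly one $E\in\mathcal F$ contributes. It has multiplicity one and lies over $E_0$. The average of $d_A(u,\cdot)$ therefore has absolute value $\sigma(1)/|Z_\Gamma(x)|$. It is nonnegative, which proves (c). ∎

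## 7. Proof of Theorem C

The group $\Gamma$ is an elementary abelian $2$-group, $S_3$, $S_4$ or $S_5$. Let $\mathcal F\subset\operatorname{Irr}W$ be the family, and write $\mathbf m_E$ for the label of $E\in\mathcal F$. The labelling has the following known properties.

- We have $A_E=A_{\mathbf m_E}$, $\varepsilon_{A_{\mathbf m}}=1$ and $(A_{\mathbf m}:R_E)=\{\mathbf m,\mathbf m_E\}$, the Fourier pairing. For nonabelian $\Gamma$, it is chosen so that $\lambda_{A_{(x,\sigma)}}=\sigma(x)/\sigma(1)$. See [L, 3.10] and [L84a, 4.23, 11.2].
- The labels of $\mathcal F$ include all $(y,1)$. They include all $(1,\theta)$, except possibly $(1,\mathrm{sgn})$ for nonabelian $\Gamma$. See [L14, 1.6, 2.6, §3] and the tables of [L84a, Ch. 4].
- The group $Z(u)$ acts on the stalk of such an $A_{(1,\theta)}$ at $u$ through $\theta$ [L14, 0.5, 0.6].

Let $\omega_{\mathbf m}(s,t)$ be the ordinary trace of $t$ on the stalk of $A_{\mathbf m}$ at $su$. This stalk lies in one degree by [L, 0.2]. Taking the $E$-component of Theorem B for the vectors $I_w$ gives
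$$\sum_{\mathbf m}\{\mathbf m,\mathbf m_E\}\,\omega_{\mathbf m}(s,t)=\omega_{\mathbf m_E}(t,s^{-1}).\tag{6}$$

**(a)** Define a nonnegative class function on $\Gamma$ by
$$f_s(x)=\sum_\sigma\sigma(1)\,\omega_{(x,\sigma)}(s,1).$$
We have $\{(x,\sigma),(1,\theta)\}=\sigma(1)\theta(x)/|Z_\Gamma(x)|$. So (6) with $t=1$ gives $\langle f_s,\theta\rangle=\theta(\bar s)$ whenever $(1,\theta)$ is a label of $\mathcal F$. Hence
$$f_s=|Z_\Gamma(\bar s)|\,\mathbf 1_{\operatorname{cl}(\bar s)}+b_s\,\mathrm{sgn},$$
where the last term is absent for abelian $\Gamma$.

For nonabelian $\Gamma$ there is an even class different from $\operatorname{cl}(\bar s)$, so $b_s\ge0$. Now average over $\Pi(u)$. By Theorem A(c), the average of $f_s(x)$ is $\sum_\sigma\sigma(1)^2/|Z_\Gamma(x)|=1$. The first term on the right also has average $1$. Thus every $b_s$ is zero, which proves (a).

**(b)** Fix $s$ with $\bar s=x$, and put $Z=Z_\Gamma(x)$. For semisimple $t\in Z(su)$, define a class function on $Z$ by
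$$h_t(y)=\sum_{\sigma\in\operatorname{Irr}Z}\omega_{(x,\sigma)}(s,t)\overline{\sigma(y)}.$$
We claim that $h_t$ is supported on the $Z$-class of $\bar t$.

We have $\{(x,\sigma),(y,1)\}=|Z|^{-1}\sum_{y'\in Z\cap\operatorname{cl}(y)}\overline{\sigma(y')}$. By (6) and (a),
$$\sum_{y'\in Z\cap\operatorname{cl}(y)}h_t(y')=|Z|\,\omega_{(y,1)}(t,s^{-1}).$$
By (a) again, this vanishes unless $\bar t\in\operatorname{cl}(y)$. The claim follows if $\Gamma$ is abelian or $x=1$.

In the other cases, the formula for $\lambda_A$ gives $h_{s^jt}(y)=h_t(x^{-j}y)$. Call the sets $x^j(Z\cap\operatorname{cl}(y))$ *test sets*. Then $h_t$ sums to zero over every test set not containing $\bar t$.

Each $\{x^j\}$ is a test set, which settles the case $Z=\langle x\rangle$. Three cases remain.

- **$x=(12)$ in $S_4$ or $S_5$.** The $Z$-class of $(12)(34)$ is a test set. In $S_5$, so are the classes of $(345)$ and $(12)(345)$. The class of $(34)$ is a translate of the first. Thus every class is a test set.
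- **$x=(123)$ in $S_5$.** Every class outside $\langle x\rangle$ is a translate of the test set $\{(45)\}$.
- **$x=(12)(34)$ in $S_4$ or $S_5$.** Every class is a test set except $O=\{(13)(24),(14)(23)\}$. Both $O\cup\{x\}$ and $O\cup\{1\}$ are test sets. If $\bar t\notin O$, one of them omits $\bar t$. Subtracting the corresponding singleton shows that $h_t$ vanishes on $O$.

This proves the claim. Character orthogonality now gives
$$\omega_{(x,\sigma)}(s,t)=\epsilon(t)\,\sigma(\bar t),\qquad\text{where }\epsilon(t)=\omega_{(x,1)}(s,t).$$
Since $f_s(x)=|Z|$, we have $\epsilon(1)=1$. Every element of $\Pi(su)$ has a semisimple representative, so $\epsilon$ is a linear character and the formula holds on all of $Z(su)$.

Finally, $A_{(x,1)}=A_E$ for some $E$, and $A_E$ is a rational combination of the $I_w$. Specialize to $\bar{\mathbb F}_p$ as in §5. The characters $R_w$ are integer valued when $\mathcal L$ is trivial. By (3), the root of unity $\epsilon(t)$ therefore lies in $\mathbb Q_r$ for every $r\ne p$. Taking $r=2$ or $r=3$ gives $\epsilon(t)=\pm1$. ∎
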